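# One-clock energy timed games with a bounded battery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Energy timed games are played by a controller and its environment on a timed automaton whose locations and edges produce or consume a resource. The controller must keep the level of the resource non-negative forever. Under a *weak upper bound*, the resource is stored in a battery and anything above its capacity is lost. Bouyer, Fahrenberg, Larsen, Markey and Srba introduced these games in 2008 and left the one-clock case open. We prove that this case is decidable, for arbitrary rates, edge weights and guards, and we compute the winning region. One step of the proof loosely follows the decomposition into a bounded unfolding and kernels that Busatto-Gaston, Monmege and Reynier use for shortest-path timed games. We also determine what happens when urgent locations are added. The problem stays decidable as long as no edge leaving such a location produces energy. Otherwise it is undecidable, already for a fixed capacity.

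## 1. Introduction

A program that controls a physical device must meet its deadlines, and it must also avoid running out of energy. Deadlines are commonly modelled by *timed automata* [AD94]. To account for energy, each location receives a *rate* and each edge a *weight*, of either sign. Sharing the locations between a controller and an environment gives an *energy timed game*. A correct controller is then a strategy that keeps the energy level non-negative against every behaviour of the environment.

Bouyer, Fahrenberg, Larsen, Markey and Srba [BFLMS08] considered three ways of storing energy:

- with a *lower bound* only, storage is unlimited;
- with a *weak upper bound* $W$, production in excess of $W$ is discarded, as in a battery;
- with an *interval bound*, exceeding $W$ is a failure.

For one clock, they solved the first two problems in the one-player case and proved that interval-bound games are undecidable. They left open the games with a lower bound and with a weak upper bound.

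**Example 1.1.** A drone charges at rate $5$ on its dock. It must take off by time $1$, which costs one unit. It then flies at rate $-2$ until the environment lets it land, at some time in $[2,3]$. The clock is reset and the round starts again. Taking off at time $1$ balances production and consumption in the worst case, so with unlimited storage the controller wins from an empty battery. The same holds with capacity $5$. With capacity $4$ it loses, whatever the initial charge.

The lower-bound problem is close to shortest-path timed games, which are now well understood for one clock (Section 2.3). A capacity changes the problem, because the energy level is no longer a sum of weights. A large gain fills the battery and erases the past, so the level can act as a second clock that is reset at will. To our knowledge, one-clock games with a weak upper bound have remained open.

We show that they are decidable, and that the ability to fill the battery *without being allowed to wait* is what leads to undecidability. Table 1 gives the resulting picture.

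| One-clock games | Lower bound | Weak upper bound | Interval bound |
|---|---|---|---|
| No urgent locations | decidable (Thm. 3.1) | **decidable** (Thm. 3.1) | undecidable [BFLMS08] |
| Urgent locations, without positive outgoing weights | decidable (Thm. 3.1) | **decidable** (Thm. 3.1) | undecidable |
| Arbitrary urgent locations | decidable (Thm. 3.1) | **undecidable** (Thm. 3.2) | undecidable |

*Table 1. Solving one-clock energy timed games.*

One step of our proof (Section 5) loosely follows the work of Busatto-Gaston, Monmege and Reynier [BMR23] on shortest-path games, which builds on [BJM15]. They unfold a game to a bounded depth, keep the cycles of weight zero folded in *kernels*, and summarise what lies beyond a kernel by piecewise affine final weights. They obtain the depth bound from a hypothesis on the signs of cycles. We obtain it from the capacity, and need no such hypothesis. Our kernels have no edge weights but still have rates, and we solve them exactly.

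Section 2 gives the definitions and Section 3 states the results. Section 4 solves kernels, Section 5 builds the semi-unfolding, and Section 6 derives the algorithm. Section 7 proves undecidability for urgent locations.

## 2. Preliminaries

### 2.1. Energy timed games

**Definition 2.1.** A *one-clock energy game* consists of:

- a finite set $L$ of locations, each owned by Eve (the controller) or Adam (the environment), and each with a rate $r(\ell)\in\mathbb Z$;
- a possibly empty subset of *urgent* locations;
- a finite set of edges, each with a source, a target, a weight $w\in\mathbb Z$, a flag telling whether it resets the clock, and a guard, which is an interval with endpoints in $\mathbb N\cup\{\infty\}$;
- a capacity $W\in\mathbb N\cup\{\infty\}$.

A *configuration* is a triple $(\ell,x,e)\in L\times\mathbb R_{\ge0}\times\mathbb R$, made of a location, a clock value and an energy level. If $e<0$, Eve has lost. Otherwise the owner of $\ell$ chooses a firing time $x'\ge x$, with $x'=x$ if $\ell$ is urgent, and an edge from $\ell$ whose guard contains $x'$. The level at firing time is
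$$z=\min(e,W)+r(\ell)(x'-x).$$
Eve loses if $z<0$. Otherwise the play continues in the target of the edge, with clock value $0$ or $x'$ according to the flag, and with level $\min(z,W)+w$.

A player who cannot move loses, and Eve wins all infinite plays. We impose no time-divergence condition. The case $W=\infty$ is the lower-bound problem. Location invariants can be folded into guards, so we omit them.

For a set $S$ of configurations, let $\mathrm{Pre}(S)$ contain the configurations with $e\ge0$ from which some move (if Eve owns $\ell$) or every move (if Adam does) has $z\ge0$ and leads into $S$. Call $S$ an *invariant* if $S\subseteq\mathrm{Pre}(S)$. As in any safety game, the winning region $\mathrm{Win}$ of Eve is the greatest invariant. It is upward closed in $e$, because the updates are monotone. We write $\mathrm{Win}_\ell=\{(x,e)\mid(\ell,x,e)\in\mathrm{Win}\}$.

The *energy problem* asks, given a game, a location $\ell$ and a rational $e$, whether $(\ell,0,e)\in\mathrm{Win}$. We fix integers $R\geq1$ and $M\ge1$ that bound, respectively, the absolute values of the rates and the finite constants in guards.

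### 2.2. Piecewise affine sets

Let $\Sigma$ consist of $0$ and the rates of the game, and let $J$ be an open interval. A *half-plane* is one of
$$\emptyset,\qquad J\times\mathbb R,\qquad\{(x,u)\mid u\ge sx+c\},\qquad\{(x,u)\mid u>sx+c\},$$
where $s\in\Sigma$ and $c$ is an arbitrary real.

Removing finitely many points from $J$ leaves open intervals, called *pieces*. A subset of $J\times\mathbb R$ is *$n$-piecewise* if, after removing at most $n$ points, it coincides with a half-plane over each piece. *Upward closed* always refers to the second coordinate.

Suppose that finitely many non-vertical lines are pairwise equal or disjoint over a piece. They divide the strip over that piece into *cells*: the lines themselves and the open bands that they delimit. Cells are convex and totally ordered from bottom to top.

**Lemma 2.2.** *Let $\Omega=\{(x,u)\in J\times\mathbb R\mid u\le c\}$, where $c\in\mathbb R\cup\{\infty\}$. Let $X$ be a Boolean combination of $m$ sets that are $n$-piecewise, and assume that $X\cap\Omega$ is upward closed within $\Omega$. Then $X$ agrees on $\Omega$ with an $N$-piecewise set, where $N$ is computable from $m$ and $n$.*

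*Proof.* Cut $J$ at the $mn$ given points. Then cut each piece at the crossings of its at most $m$ boundary lines and the line $u=c$. Over a resulting piece, $X\cap\Omega$ is a union of cells that is upward closed within $\Omega$. It is therefore the trace of a half-plane. ∎

### 2.3. Related work

For one player and one clock, the results of [BFLMS08] were extended to edge weights in [BFLM10] and to Büchi objectives in [DFS23]. With more clocks, the lower-bound problem is undecidable, both for automata [BLM14] and for games [BCR14].

The closest results concern one-clock shortest-path games. They are decidable for non-negative weights [BLMR06], for arbitrary weights under restrictions on resets [BGHLM22], and in general [MPR22]. If Adam may stop the play at any step, a lower-bound game becomes a shortest-path game. The infimum winning credit for $W=\infty$ can thus essentially be obtained from [MPR22]. In that case we add the exact treatment of the boundary of the winning region. Our main contribution is the case of finite $W$, to which this reduction does not apply. The idea of eliminating a location of extremal rate, used in Section 4, comes from [BLMR06] and [BGHLM22].

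Shortest-path games are undecidable with two clocks [GOV25] and inapproximable in general [GO24]. They were recently shown to be approximable when executions are time-bounded [VO26]. These results concern additive payoffs, without a capacity.

## 3. Main results

**Theorem 3.1.** *Consider one-clock energy games in which $W=\infty$, or in which no edge of positive weight leaves an urgent location. The winning region of such a game is definable in the first-order theory of $(\mathbb R,+,<,1)$, and a definition can be computed. In particular, the energy problem is decidable.*

The theorem covers all games without urgent locations, and so the two game problems left open in [BFLMS08]. Its hypothesis cannot be dropped.

**Theorem 3.2.** *The energy problem is undecidable for one-clock games with urgent locations, even when $W=160$.*

The proof of Theorem 3.1 has three steps.

1. We solve *kernels*. These have rates and a single cap on the energy, but no edge weights. Their solutions have a number of pieces that is bounded independently of the real constants in their final conditions.
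2. Over a short window of clock values, we unfold the accumulated edge weight into the control state. This gives a kernel. Edges that reset the clock, leave the window or overflow the battery become final conditions, except for one case that the cap handles.
3. The bound on the number of pieces turns the search for the greatest invariant into a formula of linear arithmetic.

The final conditions of step 2 depend on $\mathrm{Win}$ itself. This is harmless, because the first two steps serve only to bound the shape of $\mathrm{Win}$. All computation takes place in step 3.

## 4. Solving kernels

Fix a bounded open interval $J$. We work in the complete lattice of upward closed subsets of $J\times\mathbb R$. For $r\in\Sigma$, define three monotone operators:
$$
\begin{aligned}
\Diamond_rY&=\{(x,u)\mid (x',u+r(x'-x))\in Y\text{ for some }x'\in J,\ x'\ge x\},\\
\Box_rY&=\{(x,u)\mid (x',u+r(x'-x))\in Y\text{ for all }x'\in J,\ x'\ge x\},\\
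\mathsf CY&=\{(x,u)\mid (x,\min(u,0))\in Y\}.
\end{aligned}
$$
They describe a delay chosen by Eve, a delay chosen by Adam, and a cap at height $0$.

**Definition 4.1.** A *kernel* is a system of $k$ equations $Z_i=O_i(\varphi_i)$. Each $O_i$ is the identity, some $\Diamond_r$ or some $\Box_r$. Each $\varphi_i$ is built with $\cup$ and $\cap$ from the unknowns $Z_j$, the capped unknowns $\mathsf CZ_j$, and $m$ constants. The constants are upward closed $n$-piecewise sets. An equation with operator $\Diamond_r$ or $\Box_r$ is *waiting*, with rate $r$.

The *solution* $Z$ of a kernel is its greatest fixed point. By the Knaster–Tarski theorem it contains every *subsolution*, that is, every tuple $Z'$ such that $Z'_i\subseteq O_i(\varphi_i(Z'))$ for all $i$.

**Proposition 4.2.** *Every component of the solution of a kernel is $N$-piecewise, where $N$ is computable from $k$, $m$ and $n$.*

The proof occupies the rest of this section. Let $\Omega=J\times(-\infty,0]$ if $\mathsf C$ occurs in the kernel, and $\Omega=J\times\mathbb R$ otherwise. For a piece $K$, write $\Omega_K=\Omega\cap(K\times\mathbb R)$.

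We show, one equation at a time, that waiting can be summarised by a half-plane.

**Definition 4.3.** A *stage* cuts $J$ into pieces, attaches a finite family $\mathcal H_K$ of half-planes to each piece $K$, and declares some waiting equations *settled*. For every piece $K$ we require the following.

- Over $K$, each constant coincides with a member of $\mathcal H_K$.
- For each settled equation $i$ there is $H\in\mathcal H_K$ such that, on $\Omega_K$, we have $Z_i=H$ if $O_i$ is a $\Box$, and $Z_i=\varphi_i(Z)\cup H$ if $O_i$ is a $\Diamond$.

There is an initial stage with at most $mn+1$ pieces, families of size at most $m$, and no settled equation.

### 4.1. Transferring wins along segments

**Lemma 4.4.** *Fix a stage, a piece $K$, and a closed segment $\sigma\subseteq\Omega_K$ with endpoint $p$. Assume that:*

1. *every member of $\mathcal H_K$ that contains $p$ contains $\sigma$;*
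2. *either all waiting equations are settled, or $\sigma$ is not vertical, $p$ is its right endpoint, and its slope is at most the rate of every unsettled equation.*

*Then each of the sets $Z_i$ and $\varphi_i(Z)$ that contains $p$ contains $\sigma$.*

*Proof.* Let $T$ be the upward closure of $\sigma$. Put $Z'_i=Z_i\cup T$ if $p\in Z_i$, and $Z'_i=Z_i$ otherwise. We first observe that
$$p\in\varphi_i(Z)\implies T\subseteq\varphi_i(Z').\tag{1}$$
It suffices to check this on atoms. For a constant it follows from assumption 1, and for $Z_j$ from the definition of $Z'$. If $\mathsf C$ occurs, then $\sigma$ lies at heights at most $0$. Hence $p\in\mathsf CZ_j$ implies $p\in Z_j$, and $T\subseteq\mathsf CT\subseteq\mathsf CZ'_j$.

We now prove that $Z'$ is a subsolution. By monotonicity, it is enough to show that $T\subseteq O_i(\varphi_i(Z'))$ whenever $p\in Z_i$.

*The operator is the identity.* This is (1).

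*The equation is settled*, with half-plane $H$. If $p\in H$, then $\sigma\subseteq H\cap\Omega_K\subseteq Z_i$. Thus $T\subseteq Z_i=O_i(\varphi_i(Z))\subseteq O_i(\varphi_i(Z'))$. If $p\notin H$, then $O_i$ is a $\Diamond$ and $p\in\varphi_i(Z)$. We conclude by (1), with a zero delay.

*The equation is unsettled*, with rate $r$. Write $p=(x_1,u_1)$, let $s\le r$ be the slope of $\sigma$, and take $q=(y,u)\in T$. Then $y\le x_1$ and $u\ge u_1+s(y-x_1)$. Two facts follow from $s\le r$.

- Waiting from $q$ until a time $x'\in[y,x_1]$ leads to a point of $T$.
- Waiting from $q$ until a time $x'\ge x_1$ leads at least as high as waiting from $p$ until $x'$.

For $\Diamond_r$, the second fact shows that the firing time that works for $p$ also works for $q$. For $\Box_r$, the second fact covers the times $x'\ge x_1$. Moreover $p\in\varphi_i(Z)$, by the zero delay, so the first fact and (1) cover the earlier times.

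Hence $Z'$ is a subsolution, and $Z'=Z$. This gives the claim for $Z_i$, and (1) gives it for $\varphi_i(Z)$. ∎

### 4.2. Settling an equation of least rate

**Lemma 4.5.** *Let $i$ be an unsettled equation whose rate $r$ is least among unsettled equations. If $\mathsf C$ occurs, assume $r<0$. Then the stage can be refined so that $i$ is settled too. The refinement cuts each piece $K$ at a number of points bounded by a computable function of $|\mathcal H_K|$, and it adds one half-plane to each family.*

*Proof.* Fix a piece $K$. A *track* is a line of slope $r$. A *steep line* is a boundary line of a member of $\mathcal H_K$ whose slope is less than $r$.

Consider a segment of slope at most $r$, with right endpoint $p$. It satisfies assumption 2 of Lemma 4.4. Only half-planes bounded by steep lines can violate assumption 1: with respect to any other boundary line, the rest of the segment is at least as high as $p$.

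*Case $O_i=\Diamond_r$.* Let $Y=\varphi_i(Z)$. The set $Z_i=\Diamond_rY$ is closed under moving up, and under moving left along a track. It is therefore closed under moving left along a steep line. Cutting $K$ once for each steep line, we obtain pieces $K'$ over which each steep line is either contained in $Z_i$ or disjoint from it.

Let $H$ be the union of the tracks whose part over $K'$ is contained in $Z_i$. This is a half-plane, and $Y\cup H\subseteq Z_i$ over $K'$.

Conversely, take $q\in Z_i\cap\Omega_{K'}$ with $q\notin Y$. The track through $q$ contains a point $p\in Y$ to the right of $q$, and all points of this track to the left of $p$ belong to $Z_i$. If $p$ lies beyond $K'$, then $q\in H$.

Otherwise the segment $[q,p]$ lies in $\Omega_{K'}$; here we use that $r<0$ when $\mathsf C$ occurs. Since $p\in Y$ and $q\notin Y$, assumption 1 of Lemma 4.4 must fail. Some steep line therefore meets $[q,p]$. The meeting point belongs to $Z_i$, so this steep line is contained in $Z_i$ over $K'$. To the right of the meeting point, the track lies above the steep line, hence in $Z_i$. To the left it lies in $Z_i$ as well. Thus $q\in H$, and $Z_i=Y\cup H$ on $\Omega_{K'}$.

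*Case $O_i=\Box_r$.* Now $Z_i$ is closed under moving up, and under moving right along a track. Cut $K$ at the crossings of steep lines. Over a resulting piece, let $B$ be the intersection of $\Omega$ with a cell of the steep lines. It is convex.

Take $p,q\in B$ such that $p\in Z_i$ and the track through $q$ is at least as high as the track through $p$. We claim that $q\in Z_i$. If $q$ is not to the left of $p$, this follows from the closure properties. If $q$ is to the left of $p$, then $[q,p]$ has slope at most $r$ and lies in $B$, so Lemma 4.4 applies.

Therefore $Z_i\cap B$ is the intersection of $B$ with an upward closed union of tracks, which is a half-plane. Over the piece, $Z_i\cap\Omega$ is thus a Boolean combination of a number of half-planes bounded in terms of $|\mathcal H_K|$. By Lemma 2.2, boundedly many further cuts make it the trace of a single half-plane $H$.

In both cases we add $H$ to the family of the new piece. Equations that were already settled remain settled. ∎

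### 4.3. Proof of Proposition 4.2

Suppose first that $\mathsf C$ does not occur. At most $k$ applications of Lemma 4.5 settle all waiting equations. Cut each piece $K$ at the crossings of the boundary lines of $\mathcal H_K$. Lemma 4.4 now applies to every segment within a cell, from either endpoint. Each $Z_i$ is therefore a union of cells. Being upward closed, it is a half-plane over each piece. The number of pieces is bounded by a computable function of $k$, $m$ and $n$.

Suppose now that $\mathsf C$ occurs. We use Lemma 4.5 to settle the equations of negative rate. We then cut each piece $K$ where a boundary line of $\mathcal H_K$ crosses the line $u=0$. All unsettled rates are non-negative, so Lemma 4.4 applies to segments of the line $u=0$ within a piece. The set
$$S_j=\{x\in J\mid(x,0)\in Z_j\}$$
consequently meets each piece in an initial segment. Hence $S_j\times\mathbb R$ is $n'$-piecewise, for a computable $n'$.

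Replace each occurrence of $\mathsf CZ_j$ by $Z_j\cap(S_j\times\mathbb R)$, where $S_j\times\mathbb R$ is now a constant. These two sets are equal, since $Z_j$ is upward closed. So $Z$ is a fixed point of the new kernel, and the solution $\widehat Z$ of the new kernel contains $Z$.

For $x\in S_j$ we then have $(x,0)\in\widehat Z_j$, which gives $\widehat Z_j\cap(S_j\times\mathbb R)\subseteq\mathsf C\widehat Z_j$. Thus $\widehat Z$ is a subsolution of the original kernel, and $\widehat Z=Z$. The new kernel does not contain $\mathsf C$, so the first case applies. ∎

## 5. Semi-unfolding of energy games

Fix a game that satisfies the hypothesis of Theorem 3.1. Let $J=(a,b)$ be a *window*: an interval of length at most $1/(4R)$ that contains no integer. Each guard either contains $J$ or is disjoint from it.

We write an energy level as $j+u$, where the *layer* $j\le W$ is a natural number and $u$ is the *offset*. Edge weights act on the layer, and delays act on the offset. We only need offsets in
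$$\Delta=\{(x,u)\in J\times\mathbb R\mid |u|\le\tfrac12+R(x-a)\}.$$
On $\Delta$ we have $|u|<3/4$. The set $\Delta$ is closed under waiting within $J$ at any rate of the game, and under setting $u$ to $0$. Define
$$X_{\ell,j}=\{(x,u)\in J\times\mathbb R\mid(\ell,x,j+u)\in\mathrm{Win}\}.$$

### 5.1. Bounding the number of layers

If $W$ is finite, there are $W+1$ layers, and we call all of them *critical*. If $W=\infty$, we use the following observation.

**Lemma 5.1.** *Assume $W=\infty$. If $x,y\in J$ and $(\ell,x,e)\in\mathrm{Win}$, then $(\ell,y,e+2R)\in\mathrm{Win}$.*

*Proof.* Let $I\supseteq J$ be the open interval between two consecutive integers. Let $h$ be an increasing bijection of $\mathbb R_{\ge0}$ that is the identity outside $I$ and maps $x$ to $y$. Eve copies a winning strategy from $(\ell,x,e)$, matching each firing time $x'$ with $h(x')$ until the clock is reset or leaves $I$. From then on the two clocks agree and she copies the moves exactly.

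This matching respects guards and urgency. The two plays take the same edges, and each spends at most one time unit in $I$ during the initial phase. Their accumulated weights thus differ by at most $2R$ at every step. ∎

For $W=\infty$, let $v_\ell$ be the infimum of the levels $e$ such that $(\ell,x,e)\in\mathrm{Win}$ for some $x\in J$. Call $j$ *critical* for $\ell$ if $v_\ell-1\le j\le v_\ell+2R+1$. There are at most $2R+3$ such layers. For smaller layers, $X_{\ell,j}$ is disjoint from $\Delta$. For larger layers it contains $\Delta$, by Lemma 5.1.

### 5.2. The kernel of a window

For a location $\ell$, let $\oplus$ be union if Eve owns $\ell$, and intersection otherwise. Let $O_\ell$ be the identity if $\ell$ is urgent. Otherwise let it be $\Diamond_{r(\ell)}$ for Eve and $\Box_{r(\ell)}$ for Adam.

Let $F_0=\{u\ge0\}$, and $F_j=J\times\mathbb R$ for $j\geq1$. Let $\mathsf C_j$ be $\mathsf C$ if $j=W$, and the identity otherwise. For each $\ell$ and each critical $j$ we introduce three equations:
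$$
Z_{\ell,j}=F_j\cap\mathsf C_jY_{\ell,j},\qquad
Y_{\ell,j}=H_{\ell,j}\oplus Y'_{\ell,j},\qquad
Y'_{\ell,j}=O_\ell\Big(\bigoplus_tP_{t,j}\Big).\tag{2}
$$
Here $t$ ranges over the edges from $\ell$ whose guard contains $J$. For a non-critical layer, $Z_{\ell,j}$ denotes the constant $\emptyset$ or $J\times\mathbb R$ that agrees with $X_{\ell,j}$ on $\Delta$.

The constant $H_{\ell,j}$ accounts for the moves with firing time $x'\ge b$. It contains $(x,u)$ if some such move (for Eve) or every such move (for Adam) has
$$z=j+u+r(\ell)(x'-x)\ge0$$
and leads into $\mathrm{Win}$. This condition depends only on $u+r(\ell)(b-x)$, and monotonically so. Hence $H_{\ell,j}$ is a half-plane. An urgent location has no such move, so $H_{\ell,j}$ is then neutral for $\oplus$.

The term $P_{t,j}$ describes firing $t$ at time $x\in J$ with level $z=j+u$. Let $w$ be the weight of $t$ and $\ell'$ its target. We justify each case for $(x,u)\in\Delta$.

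**(a) The edge resets the clock.** Then $P_{t,j}$ is the constant set of points with $z\ge0$ and $(\ell',0,\min(z,W)+w)\in\mathrm{Win}$. It is a horizontal half-plane.

In the other cases, $t$ does not reset the clock.

**(b) $j+w<0$.** The next level is negative, and we put $P_{t,j}=\emptyset$.

**(c) $0\le j+w\le W$.** We put $P_{t,j}=F_j\cap\mathsf C_jZ_{\ell',j+w}$. Indeed, $z$ can be negative only if $j=0$, and can exceed $W$ only if $j=W$.

**(d) $j+w>W$ and $j=0$.** If $u\ge0$, the battery is full after the edge. We put $P_{t,0}=F_0\cap\mathsf CZ_{\ell',W}$.

**(e) $j+w>W$ and $j\ge1$.** Throughout $\Delta$ the edge can be fired and fills the battery. Its outcome is winning exactly on $S\times\mathbb R$, where
$$S=\{x\in J\mid(\ell',x,W)\in\mathrm{Win}\}.$$
We know nothing yet about the shape of $S$. However, $W$ is finite and $w>0$, so *$\ell$ is not urgent*. Let
$$S^-=\{x\in J\mid S\cap[x,b)\ne\emptyset\},\qquad S^+=\{x\in J\mid[x,b)\subseteq S\}.$$
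Since $\Diamond_r$ distributes over unions and $\Box_r$ over intersections, every set $A$ satisfies
$$
\Diamond_r\big(A\cup(S\times\mathbb R)\big)=\Diamond_r\big(A\cup(S^-\times\mathbb R)\big),\qquad
\Box_r\big(A\cap(S\times\mathbb R)\big)=\Box_r\big(A\cap(S^+\times\mathbb R)\big).\tag{3}
$$
We may therefore put $P_{t,j}=S^-\times\mathbb R$ if Eve owns $\ell$, and $P_{t,j}=S^+\times\mathbb R$ if Adam does. Both sets are $1$-piecewise. This is the only place where the hypothesis on urgent locations is used.

The system (2) is a kernel with $1$-piecewise constants. Its numbers of equations and constants are bounded by a computable function of the game.

**Proposition 5.2.** *The solution of (2) satisfies $Z_{\ell,j}\cap\Delta=X_{\ell,j}\cap\Delta$ for all $\ell$ and $j$.*

*Proof.* By cases (a)–(e) and identities (3), at the points of $\Delta$ the equations restate the definition of $\mathrm{Pre}$. Each successor configuration is either represented by an unknown, at a point of $\Delta$, or evaluated in $\mathrm{Win}$ through a constant. In particular, whether a point of $\Delta$ belongs to a right-hand side depends only on the traces of the unknowns on $\Delta$.

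We have $\mathrm{Win}=\mathrm{Pre}(\mathrm{Win})$. The sets $X_{\ell,j}$, with the values that (2) induces for $Y_{\ell,j}$ and $Y'_{\ell,j}$, therefore satisfy the equations on $\Delta$. The upward closures of their traces on $\Delta$ form a subsolution. Thus $X_{\ell,j}\cap\Delta\subseteq Z_{\ell,j}$.

Conversely, add to $\mathrm{Win}$ all configurations $(\ell,x,e)$ such that $e\ge j+u$ for some $j$ and some $(x,u)\in Z_{\ell,j}\cap\Delta$. The equations say that the resulting set is an invariant. It is thus equal to $\mathrm{Win}$, and $Z_{\ell,j}\cap\Delta\subseteq X_{\ell,j}$. ∎

## 6. Computing winning regions

**Proposition 6.1.** *For a game as in Theorem 3.1, one can compute $N$ such that, for all $\ell$, the set $\mathrm{Win}_\ell$ agrees on $(0,\infty)\times(-\infty,W]$ with an $N$-piecewise set.*

*Proof.* Up to their endpoints, $4RM$ windows cover $(0,M)$. Over a window, consider the sets
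$$\{(x,j+u)\mid(x,u)\in Z_{\ell,j},\ |u|\le\tfrac12\}$$
for the critical layers $j$. By Proposition 5.2, their union agrees with $\mathrm{Win}_\ell$ at levels $e\leq W$. When $W=\infty$, we add a horizontal half-plane for the layers above the critical ones. Proposition 4.2 and Lemma 2.2 then give a computable bound for this window.

For $x>M$, the guards no longer distinguish clock values. So $\mathrm{Win}_\ell$ does not depend on $x$ there, and is a horizontal half-plane. ∎

*Proof of Theorem 3.1.* Let $N$ be given by Proposition 6.1. A *template* consists of:

- at most $N|L|+1$ cut points in $\mathbb R_{\ge0}$, including $0$;
- for each location and each piece, a half-plane;
- for each location and each cut point, an upward closed subset of $\mathbb R$.

It describes a set of configurations, in which a level $e>W$ is treated as $W$. By Proposition 6.1, some template describes $\mathrm{Win}$.

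A template is given by finitely many discrete choices, namely the slopes in $\Sigma$, the strictness of inequalities and the trivial sets, together with a tuple $\vec p$ of real parameters. For fixed discrete choices, the set $S(\vec p)$ that it describes is definable by linear constraints in $x$, $e$ and $\vec p$. The rates are constants, so the statement $S(\vec p)\subseteq\mathrm{Pre}(S(\vec p))$ is a first-order formula over $(\mathbb R,+,<,1)$.

Every invariant is contained in $\mathrm{Win}$, and $\mathrm{Win}$ is an invariant described by a template. Hence
$$
(\ell,x,e)\in\mathrm{Win}\iff\bigvee_{\text{discrete choices}}\exists\vec p\ \Big(S(\vec p)\subseteq\mathrm{Pre}(S(\vec p))\ \wedge\ (\ell,x,e)\in S(\vec p)\Big).
$$
This theory has effective quantifier elimination [FR75], which completes the proof. ∎

**Corollary 6.2.** *For the games of Theorem 3.1, the infimum winning credit from $(\ell,0)$ is rational or infinite. It is computable, and one can decide whether it is attained. One can also compute a positional strategy, definable in linear arithmetic, that wins from all of $\mathrm{Win}$.*

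*Proof.* The statements on the credit follow from a quantifier-free definition of $\mathrm{Win}$. Any strategy that stays in $\mathrm{Win}$ is winning. For each edge, the firing times that achieve this form a definable finite union of intervals. Take the first edge for which this set is non-empty, and a canonical point of its first interval. ∎

## 7. Undecidability with urgent locations

If case (e) of Section 5 may occur in an urgent location, Eve can no longer postpone filling the battery, and the set $S$ can have infinitely many components. We use such sets to record the run of a counter machine.

### 7.1. Equations on sets of clock values

For a rational $\alpha>1$ and $A\subseteq(0,4]$, define three subsets of $(0,4]$:
$$
\begin{aligned}
D_\alpha A&=\{x\mid A\cap[x,\alpha x]\ne\emptyset\},\\
D^\circ_\alpha A&=\{x\mid A\cap[x,\alpha x)\ne\emptyset\},\\
E_\alpha A&=\{x\mid[x,\alpha x]\cap(0,4]\subseteq A\}.
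\end{aligned}
$$
We consider finite systems of equations whose right-hand sides are built from unknowns, the constants $\emptyset$, $\{1\}$ and $\{3\}$, unions, intersections and these operators. All factors $\alpha=p/q$ will have numerator $p\le20$. We interpret a system by its *least* solution.

**Lemma 7.1.** *Given such a system and an unknown $A$, one can construct a game with capacity $160$ and a location $\ell_0$ such that $(\ell_0,0,0)\in\mathrm{Win}$ if and only if $A$ is empty in the least solution.*

*Proof.* For each subexpression $\psi$ we create an urgent location $[\psi]$. An edge of weight $160$ leads from it to a second urgent location, and an edge of weight $-80$ leads from there to a gadget for $\psi$. The gadget is thus entered with the same clock value $x$ and with level exactly $80$. We also use a winning sink and a losing sink for Eve. Weights and rates that we do not mention are zero.

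- For an unknown, the gadget is urgent and leads to the location of its right-hand side.
- For a union, it is an urgent choice of Adam. For an intersection, it is an urgent choice of Eve.
- For $\{c\}$, it is an urgent location of Adam, with an edge to the winning sink and an edge with guard $[c,c]$ to the losing sink. For $\emptyset$ we omit the second edge.
- For $D^\circ_{p/q}\psi$, Adam waits at rate $p$ until a time $x'\le4$. Eve then chooses, urgently, between $[\psi]$ and a check. In the check, time passes at rate $p-q$ until the clock equals $4$. An edge of weight $-80-4(p-q)$ then leads to the winning sink.
- For $D_{p/q}\psi$ we do the same, except that the last edge resets the clock and leads to a location of Eve with rate $-1$. From there, an edge with guard $(0,\infty)$ leads to the winning sink.
- For $E_{p/q}\psi$, Eve waits at rate $-p$ until a time $x'\le4$. Adam then chooses, urgently, between $[\psi]$ and a check. In the check, time passes at rate $q-p$ until the clock equals $4$. An edge of weight $-80+4(p-q)$ then leads to the winning sink.

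Since $p\le20$, the level stays in $[0,160]$ before the last edge of a check, so no truncation occurs there. For $D^\circ$ and $D$, the level after that edge is
$$80+p(x'-x)+(p-q)(4-x')-80-4(p-q)=qx'-px.$$
Eve thus passes the check of $D^\circ_\alpha$ exactly when $x'\ge\alpha x$, and the check of $D_\alpha$ exactly when $x'>\alpha x$. For $E_\alpha$ the final level is $px-qx'$, so she passes exactly when $x'\le\alpha x$.

Consider the set of $x\in(0,4]$ for which Eve loses from $[\psi]$ with clock value $x$. It does not depend on the non-negative entry level. By the above, each gadget applies the corresponding operator to these sets. The complement of $\mathrm{Win}$ is the least fixed point of the dual of $\mathrm{Pre}$, so these sets are the values of the subexpressions in the least solution.

Finally, $\ell_0$ is a non-urgent location of Adam with a single edge, with guard $(0,4]$, to $[A]$. ∎

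Call $A\subseteq(0,3]$ *sparse* if any two of its points differ by a factor greater than $30$. Put $T_\alpha=E_\alpha D_\alpha$.

**Lemma 7.2.** *Let $1<\alpha\le20$. For every $A$ we have $\alpha^{-1}A\subseteq T_\alpha A$, with equality if $A$ is sparse.*

*Proof.* The set $D_\alpha A$ is the union of the intervals $[a/\alpha,a]$ for $a\in A$, which gives the inclusion. If $A$ is sparse, these intervals are the connected components of $D_\alpha A$, and none contains $4$. An interval $[x,\alpha x]\cap(0,4]$ contained in $D_\alpha A$ must then be equal to one of them. ∎

### 7.2. Proof of Theorem 3.2

We reduce from the halting problem for deterministic two-counter machines started with zero counters [Min67]. A transition $\tau$ has a source state, a target state, a test and updates $\delta_{\tau,1},\delta_{\tau,2}\in\{-1,0,1\}$. The test is trivial, $c_i=0$ or $c_i>0$. At most one transition is enabled in any configuration, and a zero counter is never decremented.

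We encode counters by an irrational rotation, as Miller [Mil00] does for timed automata with irrational constants. For $c\in\mathbb N$, let $y(c)$ be the unique number in $(1,3]$ of the form $2^c3^j$ with $j\in\mathbb Z$. Then $y(c)=3$ if and only if $c=0$. Put
$$\Lambda_0=\{1\},\qquad\Lambda_1=\{2,\tfrac23\},\qquad\Lambda_{-1}=\{\tfrac12,\tfrac32\}.$$
If $c+\delta\geq0$, exactly one $\lambda\in\Lambda_\delta$ satisfies $\lambda y(c)\in(1,3]$, and for it $\lambda y(c)=y(c+\delta)$.

The system has an unknown $B_q$ for each state $q$, and two unknowns $A_1$ and $A_2$. For a transition $\tau$ with source $q$, let
$$
G_\tau=\begin{cases}
B_q&\text{if the test is trivial},\\
B_q\cap T_3A_i&\text{if the test is }c_i=0,\\
B_q\cap D^\circ_3A_i&\text{if the test is }c_i>0.
\end{cases}
$$
Let $I_q$ be $\{1\}$ for the initial state and $\emptyset$ for the others. The equations are
$$
\begin{aligned}
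B_q&=I_q\cup\bigcup_{\tau\text{ with target }q}T_{10}T_{10}G_\tau,\\
A_i&=\{3\}\cup\bigcup_\tau\ \bigcup_{\lambda\in\Lambda_{\delta_{\tau,i}}}\Big(D^\circ_3T_{10}T_{10/3}G_\tau\ \cap\ T_{10}T_{10/\lambda}A_i\Big).
\end{aligned}
$$
All factors have numerator at most $20$.

Let $(q_n,c_{1,n},c_{2,n})$ be the $n$-th configuration of the finite or infinite run of the machine, and let $s_n=100^{-n}$. We claim that the least solution is
$$B_q=\{s_n\mid q_n=q\},\qquad A_i=\{s_n\,y(c_{i,n})\mid\text{step }n\text{ exists}\}.\tag{4}$$

We first check that (4) is a solution. These sets are sparse, and so are their subsets and their images under division by a constant greater than $1$. By Lemma 7.2, each $T_\alpha$ in the system acts on them as division by $\alpha$.

Consequently, $s_n\in T_3A_i$ exactly when $y(c_{i,n})=3$, and $s_n\in D^\circ_3A_i$ exactly when $y(c_{i,n})<3$. So $G_\tau$ is the set of the points $s_n$ such that the run takes $\tau$ at step $n$. This verifies the equation for $B_q$.

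The set $D^\circ_3T_{10}T_{10/3}G_\tau$ is the union of the intervals $(s_{n+1},3s_{n+1}]$ over these steps $n$. The set $T_{10}T_{10/\lambda}A_i$ consists of the points $s_{k+1}\lambda y(c_{i,k})$, where $\lambda y(c_{i,k})\in(1/2,6]$. Such a point lies in $(s_{n+1},3s_{n+1}]$ exactly when $k=n$ and $\lambda y(c_{i,n})\in(1,3]$. It is then $s_{n+1}y(c_{i,n+1})$. This verifies the equation for $A_i$.

The least solution is therefore contained in (4). Conversely, it contains the points of step $0$, which are given by the constants. If it contains the points of step $n$, then monotonicity and the inclusion in Lemma 7.2 show, by the same calculation, that it contains those of step $n+1$. This proves the claim.

The machine halts if and only if $B_q$ is non-empty for its halting state $q$. Lemma 7.1 concludes the proof. ∎

## 8. Conclusion

One-clock energy timed games are decidable under a lower bound and under a weak upper bound, and their winning regions and winning strategies can be computed. With the undecidability of interval bounds [BFLMS08], this classifies the three one-clock game problems introduced there. The finiteness of our description rests on the players' freedom to wait before an edge that fills the battery. Urgent locations remove this freedom and make the problem undecidable.

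We have not determined the exact complexity of the decidable cases. We also leave open the variant in which Eve must guarantee that time diverges. That objective is not a safety condition, so invariants alone no longer certify a win.
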